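\documentclass[11pt]{article}
\usepackage[margin=26mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Hp}{{\mathcal{H}_p}}
\newcommand{\Hq}{{\mathcal{H}_q}}
\newcommand{\HH}{{\mathbb{H}_p}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\proj}{\mathsf{P}}
\newcommand{\KL}{\operatorname{KL}}
\DeclareMathOperator*{\ave}{ave}
\DeclareMathOperator{\ran}{ran}

\title{Exact Minimax Rates for Anisotropic Covariance\\ and Autocovariance Operators on the Sphere}
\author{Claude}
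\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the minimax rate for estimating the covariance of a random field on $\Sph^d$ from $n$ replicates, each measured with additive noise at $r\ge2$ random locations. The second moment has tensorial Sobolev smoothness $p>0$ and the sample paths have Sobolev smoothness $q\in[0,p]$. With $\gamma=2p/(2p+d)$, the minimax squared $L^2$ risk under Gaussian noise is of order
\[
n^{-1}+(nr)^{-\gamma}+(nr^2)^{-\gamma}(\log n)^{\kappa},
\]
where $\kappa=\gamma$ if $q<p-d/4$, $\kappa=0$ if $q>p-d/4$, and $\kappa=(4p-d)/(4p+2d)$ on the critical line $q=p-d/4$. One estimator attains this rate for all $p$, $q$ and $r$. It has no tuning parameters, runs in polynomial time, and needs only four moments of the field and two of the noise. The same rate is minimax for the autocovariances of a stationary sequence of fields. This sharpens the bound of Caponera, Fageot, Simeoni and Panaretos to its optimal form, and fills in the range between the cases $q=0$ and $q=p$ recently settled by Chang and Hu for curves with bounded observations.
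\end{abstract}

\noindent\textbf{AMS subject classifications:} Primary 62G08; secondary 62C20, 62R10, 62M10.\\
\textbf{Keywords:} functional data analysis, minimax rate, mixed smoothness, sparse sampling, spherical random field.

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In Functional Data Analysis (FDA), the random functions of interest are often seen only through a few noisy values. Global environmental data are a typical case: each replicate is a field on the sphere, recorded at scattered locations. The standard model is
\begin{equation}\label{eq:model}
W_{ij}=X_i(U_{ij})+\epsilon_{ij},\qquad i=1,\dots,n,\quad j=1,\dots,r,
\end{equation}
with latent fields $X_i$, random locations $U_{ij}$ and errors $\epsilon_{ij}$. We ask how accurately the covariance $C$ of the $X_i$ can be recovered when no isotropy is assumed.

Caponera, Fageot, Simeoni and Panaretos \cite{CFSP} studied this question on $\Sph^2$. They separated the smoothness $q$ of the paths from the tensorial smoothness $p$ of the second moment. Their main theorem states that, for $p>2$ and $1<q\le p$, a Tikhonov estimator has squared $L^2$ error
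\begin{equation}\label{eq:old}
O_\PP\Big(\Big(\frac{\log n}{nr}\Big)^{p/(p+1)}+\frac1n\Big).
\end{equation}
This bound does not involve $q$ and comes without a lower bound. We find the optimal rate, and show that $q$ decides whether a logarithm is present and with what power.

\paragraph{Related Work in FDA.}
Smoothing the pooled products $W_{ij}W_{ik}$, $j\neq k$, is the classical approach to sparse functional data \cite{YMW}. A rate of the form \eqref{eq:old} was obtained on an interval, for $q=p$, by Cai and Yuan \cite{CY10}, who also found the minimax rate for the mean \cite{CY11}. Trace-norm penalties were studied in \cite{WZ,WWZ}, with rates that are optimal up to logarithms. Gupta and Sriperumbudur \cite{GS} removed the logarithm when $r$ grows fast enough and gave accompanying lower bounds. Without tensorial smoothness the polynomial order of the rate changes; see Yan and Yao \cite{YY}.

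The closest results are those of Chang and Hu \cite[Section 3.2]{CH}. They consider manifold-valued curves with bounded observations and periodic Sobolev smoothness. In our notation, they determine the minimax rate for $d=1$ in the two extreme cases $q=0$ and $q=p$. The rate is $n^{-1}+(nr)^{-\gamma}$ if $q=p$, or if $q=0$ and $p\le1/4$. If $q=0$ and $p>1/4$, the term $(\log n/(nr^2))^{\gamma}$ must be added. The three-term form of the rate, and the threshold $1/4$ at $q=0$, are thus already in their work. Their logarithmic lower bound uses binary observations, and they point out that additive errors would require a different construction. They also note that a logarithmic gap remained for $q=p$ under additive errors and fourth-moment conditions. Their logarithm-free estimator for unrestricted rank uses nets of exponential size.

\paragraph{Spectral Methods for Covariance Estimation.}
The logarithm in \eqref{eq:old} counts the pairs of dyadic frequency bands, one low and one high, that lie at the resolution limit. For a covariance, the block linking two bands is controlled by the two diagonal blocks. The low diagonal block is easy to estimate, and its leading eigenvectors show which part of the off-diagonal block is worth estimating. Smooth paths force the eigenvalues to decay, so few eigenvectors are needed.

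Several ingredients of this approach are known. Low rank leads to univariate rates for covariance kernels \cite{KLT}. Algorithm 1 of \cite{CH} uses pilot eigenvectors and validation by projection to obtain the optimal rate at fixed rank. Our last step is linear aggregation \cite{Nem,RT}. What gives the exact rate here is the choice of a separate rank for each band (Lemma~\ref{lem:rank}), and a family of Gaussian fields showing that this choice cannot be improved.

\paragraph{Contributions.}
\begin{itemize}
\item \emph{Exact rate:} We prove matching upper and lower bounds in the additive model \eqref{eq:model}, for all $d\ge1$, $p>0$, $0\le q\le p$ and $r\ge2$. The critical line $q=p-d/4$ and the logarithmic exponent on it appear to be new for $q>0$ in every dimension. For the periodic Sobolev classes ($d=1$), the bounds settle both additive-error questions mentioned above.
\item \emph{Adaptation and computation:} A single estimator attains all these rates without knowing $p$, $q$, the radius of the class or the noise level. It uses only eigendecompositions and orthogonal projections.
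\item \emph{Linear smoothers:} Estimators linear in the products, including the second-moment estimator of \cite{CFSP}, cannot avoid the full logarithm when $r$ is bounded and $p>d/2$.
\item \emph{Serial dependence:} The same rate is minimax for the lag-$h$ autocovariance, uniformly in $0\le h\le n/6$.
\end{itemize}

\paragraph{Outline.}
Section~\ref{sec:back} fixes notation and states two facts about second moments. Section~\ref{sec:model} defines the estimator. Section~\ref{sec:theory} gives the rates for independent replicates, and Section~\ref{sec:time} those for stationary sequences. The proofs are in Section~\ref{sec:proofs}.

\section{Mathematical Background}\label{sec:back}

The sphere $\Sph^d$, $d\ge1$, carries its uniform probability measure. We write $\|\cdot\|$ for the $L^2$ norm on $\Sph^d$ or $\Sph^d\times\Sph^d$. A kernel $g$ is identified with the operator $(g\varphi)(u)=\int g(u,v)\varphi(v)\,dv$, so that $\|g\|$ is its Hilbert--Schmidt norm. Constants implied by $\lesssim$ and $\asymp$ depend only on $d,p,q$ and on the quantities $L,\sigma^2$ introduced below.

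\subsection{Sobolev Spaces on $\Sph^d$ and $\Sph^d\times\Sph^d$}

For $a\ge0$, let $V_a$ be spanned by the spherical harmonics of degrees $2^a-1\le\ell<2^{a+1}-1$. Let $\{e_j\}_{j\in I_a}$ be an orthonormal basis of $V_a$ made of real harmonics, and $P_a$ the projection onto $V_a$. The symbols $V_{\le a}$, $P_{\le a}$ and $P_{>a}$ refer to the corresponding sums of bands. Put $N_a=\dim V_a$ and $J_a=\dim V_{\le a}$. The dimension and addition formulas give
\begin{equation}\label{eq:add}
N_a\asymp J_a\asymp2^{da},\qquad \sum_{j\in I_a}e_j(u)^2=N_a\quad\text{for all }u.
\end{equation}
Hence $\|\varphi\|_\infty^2\le J_a\|\varphi\|^2$ on $V_{\le a}$. Applying this to the polynomial $\varphi^\nu$, for an integer $\nu\ge1$, gives Nikolskii's inequality
\begin{equation}\label{eq:nik}
\|\varphi\|_\infty^{2\nu}\le C_{\nu,d}\,N_a\int\varphi^{2\nu},\qquad\varphi\in V_a.
\end{equation}
The Sobolev space $\Hp$ has norm $\|(\mathrm{Id}-\Delta_{\Sph^d})^{p/2}\varphi\|$, and $\HH=\Hp\otimes\Hp$. Thus
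\begin{equation}\label{eq:norms}
\|\varphi\|_\Hp^2\asymp\sum_a2^{2pa}\|P_a\varphi\|^2,\qquad
\|g\|_\HH^2\asymp\sum_{a,b}2^{2p(a+b)}\|P_agP_b\|^2 .
\end{equation}
For $q>d/2$ one has $\|\varphi\|_\infty\lesssim\|\varphi\|_\Hq$.

\subsection{Second-Moment Operators}

The first lemma bounds off-diagonal blocks by diagonal ones.

\begin{lemma}\label{lem:cs}
Let $X,Y$ be square-integrable random elements of $L^2(\Sph^d)$ with $\E[X\otimes X]=\E[Y\otimes Y]=R$, and let $S=\E[Y\otimes X]$. For bounded operators $A,B$,
\[
\|ASB^*\|^2\le\|ARA^*\|\,\|BRB^*\|.
\]
In particular, $\|S\|_\HH\le\|R\|_\HH$ and $\|\E X\|_\Hp^2\le\|R\|_\HH$ for every $p\ge0$.
\end{lemma}

The second lemma turns the two kinds of smoothness into eigenvalue decay.

\begin{lemma}\label{lem:eig}
Let $p>0$ and $q\ge0$. Suppose that $\E\|X\|_\Hq^2\le L$ and that $R=\E[X\otimes X]$ satisfies $\|R\|_\HH^2\le L$. Let $\lambda_1\ge\lambda_2\ge\cdots$ be the eigenvalues of $R$, and set
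\[
T_k=\Big(\sum_{j>J_k}\lambda_j^2\Big)^{1/2},\qquad x_k=2^{2pk}T_k,\qquad y_b=2^{2pb}\|P_bRP_b\|.
\]
Then
\begin{equation}\label{eq:xy}
\sum_{b\ge0}y_b^2\lesssim1,\qquad\sum_{k\ge0}x_k^2\lesssim1,\qquad\sum_{k\ge0}2^{2(q-p+d/4)k}x_k\lesssim1 .
\end{equation}
\end{lemma}

The three regimes of this paper can be read from \eqref{eq:xy}. If $q<p-d/4$, the last bound follows from the second. If $q=p-d/4$, it improves square summability of $(x_k)$ to summability. If $q>p-d/4$, it gives geometric decay.

\section{Model and Estimation Methodology}\label{sec:model}

Let $X$ be a jointly measurable random field on $\Sph^d$, with
\[
\mu=\E X,\qquad R=\E[X\otimes X],\qquad C=R-\mu\otimes\mu .
\]
We observe the pairs $(U_{ij},W_{ij})$ in \eqref{eq:model}, with $n\ge12$ and $r\ge2$. The $X_i$ are independent copies of $X$. The $U_{ij}$ are independent and uniform on $\Sph^d$. The $\epsilon_{ij}$ are i.i.d.\ with mean zero and variance $\sigma^2\in(0,\infty)$. The three families are independent of one another.

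Split the replicates into three consecutive groups $\cG_1,\cG_2,\cG_3$ of size $\lfloor n/3\rfloor$. Let $\bar a$ be the least even integer with $2^{d\bar a}\ge nr$, and put $K_u=\sum_{a\le\bar a}\sum_{j\in I_a}e_j(u)e_j$. Writing $\ave$ for an arithmetic mean, define the raw estimates
\begin{equation}\label{eq:raw}
\mu^{(l)}=\ave_{i\in\cG_l}\frac1r\sum_jW_{ij}K_{U_{ij}},\qquad
R^{(l)}=\ave_{i\in\cG_l}\frac1{r(r-1)}\sum_{j\ne k}W_{ij}W_{ik}\,K_{U_{ij}}\otimes K_{U_{ik}} .
\end{equation}
The estimator is built in three steps.
\begin{enumerate}
\item \emph{Directions.} For $0\le k\le a\le\bar a$, diagonalize $P_{\le a}R^{(1)}P_{\le a}$ on $V_{\le a}$. Let $Q_{a,k}$ project onto the $J_k$ eigenvectors with the largest absolute eigenvalues, with ties broken by a fixed measurable rule.
\item \emph{Candidates.} Let $\cF$ be the linear span of the kernels
\[
P_{\le a}R^{(2)}P_{\le a},\qquad Q_{a,k}R^{(2)}P_b,\qquad P_bR^{(2)}Q_{a,k},\qquad0\le k\le a<b\le\bar a .
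\]
\item \emph{Aggregation.} Let $\widehat R$ be the orthogonal projection of $R^{(3)}$ onto $\cF$. Let $\widehat\mu$ be the orthogonal projection of $\mu^{(3)}$ onto the span of $P_{\le a}\mu^{(2)}$, $0\le a\le\bar a$.
\end{enumerate}
Finally, set
\begin{equation}\label{eq:est}
\widehat C=\widehat R-\widehat\Gamma,\qquad
\widehat\Gamma=\min\big\{1,\|\widehat R\|/\|\widehat\mu\|^2\big\}\,\widehat\mu\otimes\widehat\mu ,
\end{equation}
with $\widehat\Gamma=0$ if $\widehat\mu=0$.

\begin{remark}
All matrices involved have order $O(nr)$. The procedure needs $O(\log(nr))$ eigendecompositions and projections onto spaces of dimension $O(\log^3(nr))$. The kernel $\widehat C$ is symmetric. Setting its negative eigenvalues to zero makes it a covariance and cannot increase its error.
\end{remark}

\section{Asymptotic Theory}\label{sec:theory}

\begin{definition}\label{def:class}
Fix $L>0$. For $p>0$ and $0\le q\le p$, let $\Pi(p,q)$ be the set of laws of $X$ such that
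\[
\E\|X\|_\Hq^2\le L,\qquad\|R\|_\HH^2\le L,\qquad\sup_u\E X(u)^4\le L .
\]
\end{definition}

Nothing is lost by taking $q\le p$, since $\|R\|_{\mathbb H_q}\le\E\|X\|_\Hq^2$. The mean needs no separate condition, by Lemma~\ref{lem:cs}. Throughout, we write
\begin{equation}\label{eq:kappa}
\gamma=\frac{2p}{2p+d},\qquad
\kappa=\begin{cases}
\gamma,&q<p-d/4,\\[2pt]
\dfrac{3\gamma-1}2=\dfrac{4p-d}{4p+2d},&q=p-d/4,\\[6pt]
0,&q>p-d/4,
\end{cases}
\end{equation}
and
\[
\rho_{n,r}=\frac1n+(nr)^{-\gamma}+(nr^2)^{-\gamma}(\log n)^\kappa .
\]

\subsection{Covariance Estimation}

The next two theorems form our main result. They hold for all $n\ge12$ and $r\ge2$.

\begin{theorem}\label{thm:upper}
For every $p>0$ and $0\le q\le p$, the estimator \eqref{eq:est} satisfies
\[
\sup_{\Pi(p,q)}\E\|\widehat C-C\|^2\lesssim\rho_{n,r}.
\]
The same bound holds for $\E\|\widehat R-R\|^2$.
\end{theorem}

\begin{theorem}\label{thm:lower}
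Let $p>0$ and $0\le q\le p$, and let the errors be $\mathcal N(0,\sigma^2)$. There is $c_*>0$, depending only on $d,p,q,L,\sigma^2$, such that every estimator $\widetilde C$ satisfies
\[
\sup_{\Pi(p,q)}\PP\big(\|\widetilde C-C\|^2\ge c_*\rho_{n,r}\big)\ge c_* .
\]
This remains true if the supremum is restricted to centred Gaussian fields, and for any law of the locations, provided that they are independent of the fields and the errors.
\end{theorem}

The class $\Pi_2(p,q)$ of \cite{CFSP} is defined on $\Sph^2$, for $q>1$, by bounds on $\E\|X\|_\Hq^4$, $\|R\|_\HH$ and $\|\mu\|_\Hp$. By the Sobolev embedding it is contained in $\Pi(p,q)$ for large $L$. It contains the centred Gaussian members of $\Pi(p,q)$ for small $L$, since these satisfy $\E\|X\|_\Hq^4\le3(\E\|X\|_\Hq^2)^2$. Both theorems therefore apply to it.

\begin{corollary}\label{cor:S2}
Let $d=2$ and $1<q\le p$, with Gaussian errors. Then
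\[
\inf_{\widetilde C}\sup_{\Pi_2(p,q)}\E\|\widetilde C-C\|^2\asymp
\frac1n+(nr)^{-\frac p{p+1}}+(nr^2)^{-\frac p{p+1}}\times
\begin{cases}
(\log n)^{\frac p{p+1}},&q<p-\frac12,\\
(\log n)^{\frac{2p-1}{2p+2}},&q=p-\frac12,\\
1,&q>p-\frac12,
\end{cases}
\]
with constants that also depend on the radii of $\Pi_2(p,q)$.
\end{corollary}

Call an estimator of $R$ \emph{linear} if it has the form $\sum_i\sum_{j<k}W_{ij}W_{ik}\psi_{ijk}$, where the kernels $\psi_{ijk}$ depend only on the locations. By the representer theorem of \cite{CFSP}, their second-moment estimator is linear for every fixed penalty operator and penalty parameter.

\begin{proposition}\label{prop:linear}
Let $p>d/2$ and $0\le q\le p$. Every linear estimator $\widetilde R$ satisfies
\[
\sup_{\Pi(p,q)}\E\|\widetilde R-R\|^2\gtrsim\Big(\frac{\log n}{nr^2}\Big)^\gamma,
\]
even over centred Gaussian fields of rank at most one. Hence linear estimators miss the minimax rate whenever $q\ge p-d/4$ and $r=o(\log n)$.
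\end{proposition}

The rate does not depend on the design being uniform or known.

\begin{proposition}\label{prop:density}
Let the locations be i.i.d.\ with an unknown density $f$ such that $0<f_0\le f\le1/f_0$. There is an estimator, depending only on $p$ and $f_0$, that satisfies the bound of Theorem~\ref{thm:upper}, with a constant that also depends on $f_0$.
\end{proposition}

\begin{remark}[Unequal numbers of measurements]
Suppose that replicate $i$ has $r_i\ge2$ measurements, and let $r$ be their harmonic mean, as in \cite{CFSP}. At least half of the replicates have $r_i\ge r/2$. Keeping these, with $\max\{2,\lceil r/2\rceil\}$ measurements each, gives the upper bound $\rho_{n,r}$ again. We do not claim that this is optimal for every unbalanced design.
\end{remark}

\subsection{Examples}

On $\Sph^2$, with $p=3$ and bounded $r$, the minimax rate is
\[
n^{-3/4}(\log n)^{3/4}\ \ (q<5/2),\qquad n^{-3/4}(\log n)^{5/8}\ \ (q=5/2),\qquad n^{-3/4}\ \ (q>5/2).
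\]
In general, the logarithmic term is absorbed by $(nr)^{-\gamma}$ once $r\gtrsim\log n$ below the critical line, and once $r\gtrsim(\log n)^{1-d/(4p)}$ on it. The parametric rate is reached at $r\asymp n^{d/(2p)}$. Outside the parametric regime, \eqref{eq:old} is therefore sharp only if $r$ is bounded and $q<p-1/2$.

The critical line is met by standard models. White noise on $\Sph^2$ smoothed by an operator of order $-\beta$ has kernel smoothness $p<\beta-1/2$ and path smoothness $q<\beta-1$ \cite[Section 5.3]{CFSP}. The two limiting exponents differ by exactly $1/2$.

\section{Extension to the Serially Dependent Case}\label{sec:time}

Let the fields in \eqref{eq:model} now come from a strictly stationary sequence $(X_t)_{t\in\mathbb Z}$, with the locations and errors as before. Put $R_h=\E[X_{t+h}\otimes X_t]$ and $C_h=R_h-\mu\otimes\mu$. Since $C_{-h}=C_h^*$, we take $h\ge0$.

\begin{definition}\label{def:time}
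Let $\Pi^s(p,q)$ be the set of stationary laws such that the law of $X_0$ is in $\Pi(p,q)$, $\E\|X_0\|_\infty^4\le L$, and, for all $k\ge1$ and $h\ge0$,
\begin{equation}\label{eq:rootn}
\E\Big\|\frac1k\sum_{t=1}^kX_t-\mu\Big\|^2\le\frac Lk,\qquad
\E\Big\|\frac1k\sum_{t=1}^kX_{t+h}\otimes X_t-R_h\Big\|^2\le\frac Lk .
\end{equation}
\end{definition}

Condition \eqref{eq:rootn} says that the moments could be estimated at the parametric rate if the fields were fully observed. The cumulant summability conditions of \cite[Section 7]{CFSP} imply those of Definition~\ref{def:time} for some $L$, by the expansion of fourth moments in cumulants used in \cite[Section 8.4]{CFSP} and the Sobolev embedding.

Define the lagged raw estimates
\[
R_h^{(l)}=\ave_{t:\ t,\,t+h\in\cG_l}\frac1{r(r-1)}\sum_{j\ne k}W_{t+h,j}W_{tk}\,K_{U_{t+h,j}}\otimes K_{U_{tk}} .
\]
Keep the projections $Q_{a,k}$ and the kernel $\widehat\Gamma$ computed at lag zero. Obtain $\widehat R_h$ by using $R_h^{(2)}$ and $R_h^{(3)}$ in Steps 2 and 3, and let $\widehat C_h=\widehat R_h-\widehat\Gamma$.

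\begin{theorem}\label{thm:time}
Let $p>0$ and $0\le q\le p$. Uniformly in $0\le h\le n/6$,
\[
\sup_{\Pi^s(p,q)}\E\|\widehat C_h-C_h\|^2\lesssim\rho_{n,r}.
\]
If the errors are Gaussian, there is $c_*>0$, independent of $n,r,h$, such that every estimator $\widetilde C_h$ satisfies
\[
\sup_{\Pi^s(p,q)}\PP\big(\|\widetilde C_h-C_h\|^2\ge c_*\rho_{n,r}\big)\ge c_* .
\]
\end{theorem}

The lower bound uses centred Gaussian sequences with at most three nonzero autocovariances. Each has trace norm on $\Hq$ at most $\E\|X_0\|_\Hq^2$. The lower bound therefore also holds on the class $\Pi_2^s(p,q)$ of \cite{CFSP}.

\section{Proofs of Formal Statements}\label{sec:proofs}

\subsection{Proofs of Section~\ref{sec:back}}

\begin{proof}[Proof of Lemma~\ref{lem:cs}]
Let $(X',Y')$ be an independent copy of $(X,Y)$. Then
\[
\|ASB^*\|^2=\E\big[\langle AY,AY'\rangle\langle BX,BX'\rangle\big],
\]
while $\E\langle AY,AY'\rangle^2=\|ARA^*\|^2$ and $\E\langle BX,BX'\rangle^2=\|BRB^*\|^2$. The Cauchy--Schwarz inequality gives the first claim. For the second, take $A=B=(\mathrm{Id}-\Delta_{\Sph^d})^{p/2}P_{\le a}$ and let $a\to\infty$. For the third, let $Y$ be an independent copy of $X$, so that $S=\E X\otimes\E X$.
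\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:eig}]
The bound on $(y_b)$ follows from \eqref{eq:norms}. By the min--max principle, $\lambda_{J_k+j}$ is at most the $j$th eigenvalue of $P_{>k}RP_{>k}$. Hence
\begin{equation}\label{eq:minmax}
T_k\le\|P_{>k}RP_{>k}\|,\qquad\sum_{j>J_k}\lambda_j\le\E\|P_{>k}X\|^2 .
\end{equation}
The first inequality gives
\[
\sum_kx_k^2\le\sum_{a,b}\|P_aRP_b\|^2\sum_{k<\min(a,b)}2^{4pk}\lesssim\|R\|_\HH^2 .
\]
Next let $\theta_i=\sum_{J_{i-1}<j\le J_i}\lambda_j$, with $J_{-1}=0$. We have $\sum_i2^{2qi}\theta_i\lesssim\E\|X\|_\Hq^2$. For $q=0$ both sides equal the trace of $R$. For $q>0$, use $\theta_i\le\sum_{a\ge i}\E\|P_aX\|^2$, which follows from \eqref{eq:minmax}, and sum a geometric series. Since $\lambda_{J_i}\le\theta_i/N_i$,
\[
T_k\le\sum_{i\ge k}N_{i+1}^{1/2}\lambda_{J_i}\lesssim\sum_{i\ge k}2^{-di/2}\theta_i .
\]
Multiplying by $2^{(2q+d/2)k}$ and summing over $k$ gives the last bound in \eqref{eq:xy}.
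\end{proof}

\subsection{Proofs of Sections~\ref{sec:theory} and~\ref{sec:time}: Upper Bounds}

We treat the two settings together. For independent replicates, read $h=0$ and $R_0=R$. The first lemma chooses a rank for each high band.

\begin{lemma}\label{lem:rank}
Let the nonnegative sequences $(x_k)$ and $(y_b)$ satisfy \eqref{eq:xy}. For $\tau>0$ and an integer $a\ge1$, there are integers $k(b)\ge0$ such that
\[
\sum_{a<b\le2a}\Big(2^{-2p(k(b)+b)}x_{k(b)}y_b+\tau2^{d(k(b)+b)}\Big)\lesssim\tau2^{2da}+\tau^\gamma a^\kappa .
\]
\end{lemma}

\begin{proof}
Let $k(b)$ be the least $k\ge0$ with $x_ky_b\le\tau2^{(2p+d)(k+b)}$. It exists because $(x_k)$ is bounded. In each summand the first term is then at most the second. The indices $b$ with $k(b)=0$ contribute $O(\tau2^{2da})$.

Let $\mathcal K$ be the set of positive values taken by $k(\cdot)$, so that $|\mathcal K|\le a$. For $k\in\mathcal K$, let $b_k$ be the largest $b$ with $k(b)=k$, and put $z_k=x_{k-1}y_{b_k}$. By geometric summation, the indices $b$ with $k(b)=k$ contribute $O(\tau2^{d(k+b_k)})$. Minimality gives $2^{(2p+d)(k-1+b_k)}<z_k/\tau$. As $d/(2p+d)=1-\gamma$, it follows that
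\[
\tau2^{d(k+b_k)}\le2^d\tau^\gamma z_k^{1-\gamma}.
\]
It remains to prove $\sum_{k\in\mathcal K}z_k^{1-\gamma}\lesssim a^\kappa$. We use that the $b_k$ are distinct.

If $q<p-d/4$, then $\sum z_k\le\|x\|_{\ell^2}\|y\|_{\ell^2}\lesssim1$. H\"older's inequality gives $\sum z_k^{1-\gamma}\lesssim a^\gamma$.

If $q=p-d/4$, then $\sum z_k^{2/3}\le\|x\|_{\ell^1}^{2/3}\|y\|_{\ell^2}^{2/3}\lesssim1$. Here $p\ge d/4$, so $1-\gamma\le2/3$. H\"older's inequality gives $\sum z_k^{1-\gamma}\lesssim a^{1-3(1-\gamma)/2}=a^\kappa$.

If $q>p-d/4$, then $z_k\lesssim2^{-2(q-p+d/4)k}$, and the sum is bounded.
\end{proof}

Let $\bar\mu^{(l)}$ and $\bar R_h^{(l)}$ be the averages of $X_t$ and of $X_{t+h}\otimes X_t$, over the same indices as in $\mu^{(l)}$ and $R_h^{(l)}$. Each average has at least $n/12$ terms. By independence, or by \eqref{eq:rootn},
\begin{equation}\label{eq:dense}
\E\|\bar\mu^{(l)}-\mu\|^2+\E\|\bar R_h^{(l)}-R_h\|^2\lesssim\frac1n .
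\end{equation}
The errors caused by sampling the fields are
\[
\zeta^{(l)}=\mu^{(l)}-P_{\le\bar a}\bar\mu^{(l)},\qquad
Z_h^{(l)}=R_h^{(l)}-P_{\le\bar a}\bar R_h^{(l)}P_{\le\bar a}.
\]
Write $\proj_\cE$ for the orthogonal projection onto a subspace $\cE$. If $\cE\subset V_{\le\bar a}\otimes V_{\le\bar a}$, then
\begin{equation}\label{eq:split}
\|\proj_\cE(R_h^{(l)}-R_h)\|\le\|\bar R_h^{(l)}-R_h\|+\|\proj_\cE Z_h^{(l)}\|,
\end{equation}
and the analogous bound holds for the mean.

\begin{lemma}\label{lem:var}
Let $\cE\subset V_{\le\bar a}\otimes V_{\le\bar a}$ and $E_1,E_2\subset V_{\le\bar a}$ be subspaces determined by the observations in the groups preceding $\cG_l$. Suppose that their dimensions are at most the deterministic numbers $D,D_1,D_2$. Then
\[
\E\|\proj_\cE Z_h^{(l)}\|^2\lesssim\frac D{nr},\qquad
\E\|\proj_{E_1\otimes E_2}Z_h^{(l)}\|^2\lesssim\frac{D_1+D_2}{nr}+\frac{D_1D_2}{nr^2},\qquad
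\E\|\proj_{E_1}\zeta^{(l)}\|^2\lesssim\frac{D_1}{nr}.
\]
\end{lemma}

\begin{proof}
Condition on all the fields and on the observations in the preceding groups. This fixes the subspaces. For $g\in V_{\le\bar a}\otimes V_{\le\bar a}$, the number $\langle R_h^{(l)},g\rangle$ is the average over $t$ of
\[
S_t(g)=\frac1{r(r-1)}\sum_{j\ne k}W_{t+h,j}W_{tk}\,g(U_{t+h,j},U_{tk}).
\]
Its conditional mean is $\langle\bar R_h^{(l)},g\rangle$. The terms $S_t$ and $S_{t'}$ are conditionally independent unless $|t-t'|\in\{0,h\}$. So the conditional second moment of $\langle Z_h^{(l)},g\rangle$ is $O(n^{-2}\sum_t\operatorname{Var}S_t(g))$.

Each $S_t(g)$ is a $U$-statistic of order two in the i.i.d.\ vectors $(U_{t+h,j},\epsilon_{t+h,j},U_{tj},\epsilon_{tj})$, $j\le r$. Put $w_t=X_t^2+\sigma^2$. Hoeffding's decomposition gives
\begin{equation}\label{eq:hoeff}
\operatorname{Var}S_t(g)\le\frac2r\int w_{t+h}(gX_t)^2+\frac2r\int w_t(g^*X_{t+h})^2
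+\frac2{r(r-1)}\iint(w_{t+h}\otimes w_t)\,g^2 .
\end{equation}
Sum this over an orthonormal basis $(g_i)$ of the subspace considered. The function $\phi=\sum_ig_i^2$ has integral at most $D$, respectively $D_1D_2$. Moreover,
\[
\sum_i(g_iX_t)(u)^2\le\|X_t\|^2\phi_1(u)
\]
for a function $\phi_1\ge0$ that depends only on the subspace. For $\cE$, the Cauchy--Schwarz inequality allows $\phi_1(u)=\int\phi(u,v)\,dv$, whose integral is at most $D$. For $E_1\otimes E_2$, Bessel's inequality in $E_2$ allows $\phi_1=\sum_i\varphi_i^2$, where $(\varphi_i)$ is an orthonormal basis of $E_1$. Its integral is at most $D_1$. The second term of \eqref{eq:hoeff} is treated symmetrically.

Now take expectations. For independent replicates, $\phi$ and $\phi_1$ are independent of $X_t$, and $\E[w_t(u)w_t(v)]$ and $\E[w_t(u)\|X_t\|^2]$ are bounded uniformly in $u,v$. In the dependent case, first bound $w_t$ and $\|X_t\|^2$ by $\|X_t\|_\infty^2+\sigma^2$, then integrate $\phi$ and $\phi_1$, and then use $\E\|X_0\|_\infty^4\le L$. Either way we obtain the first two bounds. The third follows in the same manner, because the conditional variance of $r^{-1}\sum_jW_{tj}\varphi(U_{tj})$ is at most $r^{-1}\int w_t\varphi^2$.
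\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper} and of the upper bound in Theorem~\ref{thm:time}]
Put $\rho_0=n^{-1}+(nr)^{-\gamma}$ and $\tau=1/(nr^2)$. Let $a$ be the least positive integer with $2^{2da}\ge(nr)^{1-\gamma}$. Then
\begin{equation}\label{eq:a}
2a\le\bar a\lesssim\log(nr),\qquad2^{-4pa}+\frac{2^{2da}}{nr}\lesssim(nr)^{-\gamma}.
\end{equation}
Let $T_k,x_k,y_b$ be as in Lemma~\ref{lem:eig} for $R_0$, and let $k(b)$ be given by Lemma~\ref{lem:rank}. All these quantities are deterministic.

\emph{Step 1: the estimated directions.}
Let $\widehat S=P_{\le a}R_0^{(1)}P_{\le a}$ and $\eta=\|\widehat S-P_{\le a}R_0P_{\le a}\|$. By \eqref{eq:dense}, \eqref{eq:split} and Lemma~\ref{lem:var},
\[
\E\eta^2\lesssim\frac1n+\frac{J_a^2}{nr}\lesssim\rho_0 .
\]
Write $Q_k=Q_{a,\min(k,a)}$ and $Q_k^\perp=P_{\le a}-Q_k$. By the Eckart--Young theorem, $\|Q_k^\perp\widehat SQ_k^\perp\|$ is the distance from $\widehat S$ to the operators of rank at most $J_k$. Compressing the best such approximation of $R_0$ to $V_{\le a}$ shows that this distance is at most $T_k+\eta$. Hence $\|Q_k^\perp R_0Q_k^\perp\|\le T_k+2\eta$, and Lemma~\ref{lem:cs} gives
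\begin{equation}\label{eq:key}
\max\big\{\|Q_k^\perp R_hP_b\|^2,\ \|P_bR_hQ_k^\perp\|^2\big\}\le(T_k+2\eta)\,2^{-2pb}y_b .
\end{equation}
No eigenvalue gap is needed for this bound.

\emph{Step 2: a good element of $\cF$.}
Consider the orthogonal sum
\[
\cE=(V_{\le a}\otimes V_{\le a})\oplus\bigoplus_{a<b\le2a}\Big[(\ran Q_{k(b)}\otimes V_b)\oplus(V_b\otimes\ran Q_{k(b)})\Big].
\]
It is determined by the first group, and $g=\proj_\cE R_h^{(2)}$ belongs to $\cF$. The orthogonal complement of $\cE$ consists of the spaces $\ran Q_{k(b)}^\perp\otimes V_b$, their transposes, and blocks $V_{a'}\otimes V_{b'}$ with $a'+b'>2a$. Since $\|R_h\|_\HH^2\le L$ by Lemma~\ref{lem:cs}, we get from \eqref{eq:norms} and \eqref{eq:key}
\[
\|R_h-\proj_\cE R_h\|^2\lesssim2^{-4pa}+\eta\,2^{-2pa}+\sum_{a<b\le2a}2^{-2p(k(b)+b)}x_{k(b)}y_b .
\]
Here $\eta\,2^{-2pa}\le\eta^2+2^{-4pa}$. Next, the rank of $Q_{k(b)}$ is at most $\min(J_a,J_{k(b)})$. Applying \eqref{eq:split} to $\cE$, and Lemma~\ref{lem:var} to each of its summands, gives
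\[
\E\|\proj_\cE(R_h^{(2)}-R_h)\|^2\lesssim\frac1n+\frac{J_a^2}{nr}+\sum_{a<b\le2a}\Big(\frac{2^{db}}{nr}+\tau2^{d(k(b)+b)}\Big).
\]
Add the two bounds and use Lemma~\ref{lem:rank} and \eqref{eq:a}. This yields
\[
\E\|g-R_h\|^2\lesssim\rho_0+\tau^\gamma(\log(nr))^\kappa\lesssim\rho_{n,r},
\]
where the last step uses $\tau^\gamma(\log r)^\kappa\lesssim(nr)^{-\gamma}$.

\emph{Step 3: aggregation.}
The space $\cF$ is determined by the first two groups, and its dimension is at most $3(\bar a+1)^3$. By Pythagoras' theorem,
\[
\|\widehat R_h-R_h\|^2=\|R_h-\proj_\cF R_h\|^2+\|\proj_\cF(R_h^{(3)}-R_h)\|^2 .
\]
The first term is at most $\|g-R_h\|^2$. By \eqref{eq:split} and Lemma~\ref{lem:var}, the second has expectation $O(n^{-1}+\log^3(nr)/(nr))=O(\rho_0)$. Thus $\E\|\widehat R_h-R_h\|^2\lesssim\rho_{n,r}$.

\emph{Step 4: centring.}
By Lemma~\ref{lem:cs}, $\|\mu\|_\Hp\lesssim1$. The argument of Step 3, with the candidate $P_{\le2a}\mu^{(2)}$, gives
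\[
\E\|\widehat\mu-\mu\|^2\lesssim2^{-4pa}+\frac1n+\frac{J_{2a}+\bar a}{nr}\lesssim\rho_0 .
\]
Put $\varepsilon_0=\|\widehat R_0-R_0\|$ and $\varepsilon_1=\|\widehat\mu-\mu\|$. The kernel $\widehat\Gamma$ is the projection of $\widehat\mu\otimes\widehat\mu$ onto the centred ball of radius $\|\widehat R_0\|$. Since $\|\mu\otimes\mu\|\le\|R_0\|$, the kernel $\mu\otimes\mu$ lies within $\varepsilon_0$ of this ball. Projection onto a ball is a contraction, so
\[
\|\widehat\Gamma-\mu\otimes\mu\|\le\varepsilon_0+\min\big\{2\|\mu\|\varepsilon_1+\varepsilon_1^2,\ 2\|R_0\|\big\}\lesssim\varepsilon_0+\varepsilon_1 .
\]
Together with Step 3 at lags $0$ and $h$, this completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:density}]
Reserve $\lfloor n/4\rfloor$ replicates and split the others into three groups. Take $a$ as in \eqref{eq:a}, replace $\bar a$ by $2a$, and write $P=P_{\le2a}$ and $J=J_{2a}$. Let $\widehat\Sigma$ be the average of $K_U\otimes K_U$ over the $n'\asymp nr$ reserved locations. Its mean $\Sigma$ acts on $V_{\le2a}$ by $\varphi\mapsto P(f\varphi)$, so $\Sigma\succeq f_0\,\mathrm{Id}$.

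We use the matrix Chernoff inequality \cite[Theorem 1.1]{Tropp}. Consider a sum of independent positive semidefinite $J\times J$ matrices of operator norm at most $B$, whose mean has least eigenvalue at least $\lambda$. Then the sum has an eigenvalue below $\lambda/2$ with probability at most $Je^{-\lambda/(8B)}$. Since $\|K_u\|^2=J$ and $n'/J\gtrsim(nr)^\gamma$, the event $\widehat\Sigma\succeq(f_0/2)\mathrm{Id}$ fails with probability at most $Je^{-f_0n'/(8J)}\lesssim1/(nr)$.

Let $S=\widehat\Sigma^{-1}$ on this event and $S=0$ otherwise. Run the procedure of Section~\ref{sec:model} with $SK_u$ in place of $K_u$. Define $\cA\varphi=SP(f\varphi)$. Both $S$ and $\cA$ have operator norm at most $2/f_0^2$. Given the fields and the reserved locations, the raw estimates have means $\cA\bar\mu^{(l)}$ and $\cA\bar R_0^{(l)}\cA^*$.

Lemma~\ref{lem:var} holds for the deviations from these means. Indeed, in \eqref{eq:hoeff} the kernel $g$ becomes $SgS$, the function $gX_t$ becomes $Sg\cA X_t$, and the integrals acquire the bounded weight $f$. The functions $\phi$ and $\phi_1$ are built from the correspondingly transformed bases, and their integrals grow by at most a constant factor.

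The preceding proof uses \eqref{eq:dense} only with right side $\rho_0$. It therefore suffices to show that
\begin{equation}\label{eq:densA}
\E\|\cA\bar\mu^{(l)}-\mu\|^2+\E\|\cA\bar R_0^{(l)}\cA^*-R\|^2\lesssim\rho_0 .
\end{equation}
Fix $\varphi\in\Hp$. On the event above, $(\cA-\mathrm{Id})P\varphi=S(\Sigma-\widehat\Sigma)P\varphi$. Also $\E\|(\widehat\Sigma-\Sigma)P\varphi\|^2\le(J/n')\int(P\varphi)^2f$. Hence
\[
\E\|(\cA-\mathrm{Id})\varphi\|^2\lesssim\|P_{>2a}\varphi\|^2+\frac J{nr}\|\varphi\|^2\lesssim(nr)^{-\gamma}\|\varphi\|_\Hp^2 .
\]
Apply this to $\mu$, and to $Re_j$ summed over $j$, to get $\E\|\cA\mu-\mu\|^2+\E\|\cA R-R\|^2\lesssim(nr)^{-\gamma}$. Since $\cA$ is bounded and $R$ is symmetric, $\|\cA R\cA^*-R\|\lesssim\|\cA R-R\|$. Now \eqref{eq:densA} follows from \eqref{eq:dense}.
\end{proof}

\subsection{Proofs of Sections~\ref{sec:theory} and~\ref{sec:time}: Lower Bounds}

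We use two standard testing bounds \cite[Chapter 2]{Tsy}. If $\KL(\PP_1\|\PP_0)\le K$, every test between these laws has maximal error probability at least $e^{-K}/4$. If $\KL(\PP_i\|\PP_*)\le K$ for $i=1,\dots,m_*$ and some law $\PP_*$, every test between the $\PP_i$ has maximal error probability at least $1-(K+\log2)/\log m_*$ (Fano's inequality). We also need that, for matrices $\Sigma_0,\Sigma_1\succeq v\,\mathrm{Id}$ with $v>0$,
\begin{equation}\label{eq:gauss}
\KL\big(\mathcal N(0,\Sigma_1)\,\|\,\mathcal N(0,\Sigma_0)\big)\le\frac{\|\Sigma_1-\Sigma_0\|_F^2}{2v^2}.
\end{equation}
Indeed, the divergences in the two directions add up to $\frac12\|\Sigma_0^{-1/2}(\Sigma_1-\Sigma_0)\Sigma_1^{-1/2}\|_F^2$.

\begin{proof}[Proof of Theorem~\ref{thm:lower} and of the lower bound in Theorem~\ref{thm:time}]
Fix $h\ge0$. All sequences below are stationary, centred and Gaussian, and they are i.i.d.\ when $h=0$. It suffices to prove the bound for each term of $\rho_{n,r}$ separately. The third term needs attention only when $\kappa>0$. We write $c\in(0,1]$ for a small constant. The implied constants in Steps 2 and 3 do not depend on it.

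In each construction, $X_t$ depends only on two terms $\xi_t,\xi_{t-h}$ of an i.i.d.\ sequence. So at any lag, each summand in \eqref{eq:rootn} is independent of all but at most $16$ summands. Thus \eqref{eq:rootn} holds as soon as $\E\|X_0\|^4$ is small enough.

\emph{Step 0: the term $1/n$.}
Take the spatially constant fields $X_t=\sqrt c\,(\xi_t+\theta\xi_{t-h})$, with independent standard normal $\xi_t$ and $\theta\in\{0,1/(2\sqrt n)\}$. Both laws are in the class for small $c$, and their values of $C_h$ differ by at least $c/(2\sqrt n)$. The two covariance matrices of $(X_1,\dots,X_n)$ dominate $(c/4)\mathrm{Id}$. Their difference has operator norm at most $3c/(2\sqrt n)$, hence Frobenius norm at most $3c/2$. By \eqref{eq:gauss} and the data-processing inequality, the divergence between the laws of the observations is at most $18$. The two-point bound gives the term $1/n$.

\emph{Step 1: a hypercube of fields.}
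We use an integer $m\ge1$ and numbers $x,y\in(0,1]$, chosen in one of three ways:
\[
\begin{array}{lll}
\text{(A)}&\text{any }q\le p,&m=1,\quad x=y=1;\\
\text{(B)}&q<p-d/4,&m=\lceil c_0\log n\rceil,\quad x=y=m^{-1/2};\\
\text{(C)}&q=p-d/4>0,&m=\lceil c_0\log n\rceil,\quad x=m^{-1},\quad y=m^{-1/2}.
\end{array}
\]
Case (A) will give the second term of $\rho_{n,r}$, and cases (B) and (C) the third. Put $s=p/d$, and note that $s>1/4$ in (B) and (C). Let $n_*=nr$ in (A) and $n_*=nr^2xy$ otherwise. For a large constant $C_1$, let $M$ be the least integer such that $N=2^{dM}$ satisfies
\begin{equation}\label{eq:N}
N^{2s+1}\ge C_1n_* .
\end{equation}
Uniformly in $c_0\le1$ we have $n_*\gtrsim\sqrt n$. For large $C_1$ it follows that $M\ge\log n/(2(2p+d)\log2)$. We can therefore fix $c_0>0$, depending only on $p$ and $d$, such that $m-1\le sM/(4s+1)$.

For $0\le a<m$, abbreviate $A=2^{da}$ and $B=2^{d(M-a)}$. The $2m$ bands $V_a$ and $V_{M-a}$ are distinct, and
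\begin{equation}\label{eq:AB}
AB=N,\qquad A\le B,\qquad A^{2s+1/2}\le N^{s/2}.
\end{equation}
Set
\[
\alpha_a^2=cxA^{-2s-1/2},\qquad\delta_a^2=cyA^{-1/2}B^{-2s-1},\qquad
\beta=\alpha_a\delta_a=c\sqrt{xy}\,N^{-s-1/2}.
\]
Let $\omega=(\omega_{jk})$ be an array of signs, indexed by $j\in I_a$, $k\in I_{M-a}$, $a<m$. It has $D=\sum_{a<m}N_aN_{M-a}\asymp mN$ entries. With independent standard normal $\xi_{tj}$, define
\[
g_j=\sum_{k\in I_{M-a}}\omega_{jk}e_k\quad(j\in I_a),\qquad
X_t^\omega=\sum_{a<m}\sum_{j\in I_a}\big(\alpha_a\xi_{tj}\,e_j+\delta_a\xi_{t-h,j}\,g_j\big).
\]
Its autocovariances are expressed through
\[
\Lambda=\sum_{a,j}\alpha_a^2\,e_j\otimes e_j,\qquad G_\omega=\beta\sum_{a,j}g_j\otimes e_j,\qquad H_\omega=\sum_{a,j}\delta_a^2\,g_j\otimes g_j .
\]
If $h=0$, then $C_0=\Lambda+H_\omega+G_\omega+G_\omega^*$. If $h\ge1$, then $C_0=\Lambda+H_\omega$ and $C_h=C_{-h}^*=G_\omega$. All other autocovariances vanish. In both cases
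\begin{equation}\label{eq:sep}
\langle C_h,e_k\otimes e_j\rangle=\beta\,\omega_{jk}.
\end{equation}

\emph{Step 2: the class constraints.}
Let $\E_\omega$ denote the average over uniform signs. For every $\omega$,
\[
\E\|X_0^\omega\|_\Hq^2\asymp c\sum_{a<m}\big(xA^{2(q-p)/d+1/2}+yA^{1/2}B^{2(q-p)/d}\big)\lesssim c .
\]
In (A) there is one term, with $A=1$. In (B) and (C), the second part is at most the geometric sum $\sum_a(A/B)^{1/2}$. The first part is a convergent geometric sum in (B), and equals $mx=1$ in (C).

For the kernel norm, \eqref{eq:norms} gives $\|\Lambda\|_\HH^2\asymp c^2mx^2$ and $\|G_\omega\|_\HH^2\asymp N^{2s}\beta^2D\asymp c^2mxy$. For $j,j'\in I_a$, the mean $\E_\omega\langle g_j,g_{j'}\rangle^2$ is $N_{M-a}^2$ if $j=j'$ and $N_{M-a}$ otherwise. Hence
\[
\E_\omega\|H_\omega\|_\HH^2\lesssim\sum_{a<m}\delta_a^4B^{4s}(AB^2+A^2B)\lesssim c^2my^2 .
\]
Since $x\le y=m^{-1/2}$, we conclude that $\E_\omega\|C_0\|_\HH^2\lesssim c^2$.

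For the supremum norm, fix an integer $\nu\ge2$ and take moments jointly in $\omega$ and $\xi$. By \eqref{eq:add} and Khintchine's inequality, at every point the components of $X_0^\omega$ in $V_a$ and $V_{M-a}$ have $2\nu$th moments $O_\nu((\alpha_a^2A)^\nu)$ and $O_\nu((\delta_a^2AB)^\nu)$. By \eqref{eq:nik} and Minkowski's inequality,
\[
\big(\E_\omega\E\|X_0^\omega\|_\infty^4\big)^{1/4}\lesssim_\nu\sqrt c\sum_{a<m}\Big(A^{1/4-s+1/(2\nu)}+A^{s+1/4}N^{-s+1/(2\nu)}\Big).
\]
By \eqref{eq:AB}, the second part sums to $O(N^{-3s/4+1/(2\nu)})$. Choose $\nu$ with $1/(2\nu)<3s/4$ and, in (B) and (C), also $1/(2\nu)<s-1/4$. The right side is then $O(\sqrt c)$.

\emph{Step 3: the divergences.}
Let $\PP_\omega$ be the law of the observations, and let $\PP_*$ be their law when all $\delta_a$ are replaced by zero. We claim that
\begin{equation}\label{eq:KL}
\E_\omega\KL(\PP_\omega\|\PP_*)\lesssim n_*mN^{-2s}.
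\end{equation}
We condition on the locations and prove this for each of their configurations.

In (A), revealing the $\xi_{tj}$ can only increase the divergence. The two laws then differ by a shift of the Gaussian errors. Since $\E_\omega g_j(u)^2=N_M$ for all $u$, the left side of \eqref{eq:KL} is at most $nr\delta_0^2N_M/(2\sigma^2)\lesssim nrN^{-2s}$.

In (B) and (C), the observations are centred Gaussian vectors whose covariance matrices dominate $\sigma^2\mathrm{Id}$. The difference of the two matrices has at most $3nr^2$ nonzero entries. Each is a sum of at most three point values of $G_\omega$ and $H_\omega$. For all $u,v$, including $u=v$, \eqref{eq:add} gives
\[
\E_\omega G_\omega(u,v)^2=\beta^2D\lesssim mxyN^{-2s}.
\]
Also $\E_\omega g_j(u)^4\le3N_{M-a}^2$. By Minkowski's inequality and \eqref{eq:AB},
\[
\big(\E_\omega H_\omega(u,v)^2\big)^{1/2}\lesssim\sum_{a<m}\delta_a^2AB=cyN^{-2s}\sum_{a<m}A^{2s+1/2}\lesssim yN^{-3s/2}.
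\]
As $y\le1\le mx$, the square of the last bound is at most $mxyN^{-2s}$. Now \eqref{eq:gauss} proves \eqref{eq:KL}.

By \eqref{eq:N} and \eqref{eq:KL}, we can fix $C_1$ so large that $\E_\omega\KL(\PP_\omega\|\PP_*)\le D/200$ and $D\ge40$.

\emph{Step 4: Fano's inequality.}
Let $\Omega$ be the set of arrays $\omega$ for which each of $\|C_0\|_\HH^2$, $\E\|X_0^\omega\|_\infty^4$ and $\KL(\PP_\omega\|\PP_*)$ is at most six times its average. By Markov's inequality, $\Omega$ contains at least half of all arrays. By Step 2, we can fix $c$ so small that every $\omega\in\Omega$ gives a law in the class.

Choose a maximal subset $\Omega'\subset\Omega$ with pairwise Hamming distances greater than $D/4$. By Hoeffding's inequality, a Hamming ball of radius $D/4$ contains at most a fraction $e^{-D/8}$ of all arrays. Thus $|\Omega'|\ge e^{D/8}/2$. The divergences on $\Omega'$ are at most $D/32$, so every test has maximal error probability at least
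\[
1-\frac{D/32+\log2}{D/8-\log2}\ge\frac12 .
\]
By \eqref{eq:sep}, the kernels $C_h$ of distinct elements of $\Omega'$ are at squared distance at least $\beta^2D$. Consequently, for any estimator there is $\omega\in\Omega'$ under which, with probability at least $1/2$, the squared error is at least
\[
\beta^2D/4\asymp mxyN^{-2s}\asymp mxy\,n_*^{-\gamma}.
\]
In (A) this is $(nr)^{-\gamma}$. Otherwise it is $m(xy)^{1-\gamma}(nr^2)^{-\gamma}$. The factor $m(xy)^{1-\gamma}$ equals $m^\gamma$ in (B) and $m^{(3\gamma-1)/2}$ in (C). Since $m\asymp\log n$, the proof is complete.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:linear}]
Write $\pi=(i,j,k)$, with $j<k$, and $U_\pi=(U_{ij},U_{ik})$. When $X=0$, the products $W_{ij}W_{ik}$ are orthogonal and independent of the locations. The risk is then $\sigma^4\E\sum_\pi\|\psi_\pi\|^2$, which we may assume finite.

Let $M$ be the least positive integer with $2^{(2p+d)M}\ge nr^2/\log n$, so that $M\gtrsim\log n$. Consider the orthonormal kernels
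\[
g=(e_j\otimes e_k+e_k\otimes e_j)/\sqrt2,\qquad j\in I_a,\quad k\in I_{M-a},\quad a<M/2 .
\]
Their number is of order $M2^{dM}$. For each of them, put $\beta_g=\E\sum_\pi\langle\psi_\pi,g\rangle\,g(U_\pi)$.

Suppose first that $\beta_g\ge1/2$ for every $g$. The Cauchy--Schwarz inequality gives $\E\sum_\pi\langle\psi_\pi,g\rangle^2\ge1/(2nr^2)$. Summing over $g$ shows that the risk at $X=0$ is at least of order $M2^{dM}/(nr^2)$.

Suppose instead that $\beta_g<1/2$ for some $g$. With $\xi$ standard normal, take
\[
X^\pm=c\,\xi\,\big(2^{-pa}e_j\pm2^{-p(M-a)}e_k\big).
\]
The function in parentheses has bounded $\Hp$ norm and $p>d/2$, so both laws are in $\Pi(p,q)$ for small $c$. Their second moments satisfy $R^+-R^-=2\sqrt2\,c^22^{-pM}g$. The biases of $\langle\widetilde R,g\rangle$ under the two laws therefore differ by $2\sqrt2\,c^22^{-pM}(1-\beta_g)$. One of the two risks is at least of order $2^{-2pM}$.

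By the choice of $M$, both alternatives give a risk at least of order $(\log n/(nr^2))^\gamma$.
\end{proof}

\end{document}
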